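\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dett}{\operatorname{det}_2}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Resonances for non-smooth wave speeds]{Existence of scattering resonances for non-smooth wave speeds in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

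\begin{abstract}
We study the scattering resonances of $-c^2\Delta$ on $\R^3$ when the wave speed $c$ is bounded, measurable and equal to one outside a ball, with no condition on the sign of $c-1$. We prove that every non-constant speed has a resonance. We then prove that there are infinitely many, with a counting function satisfying $\limsup_{r\to\infty}N(r)/r>0$, for every non-constant speed outside one borderline regularity class, and for all piecewise $C^3$ speeds within that class. This covers all speeds in $H^{1/2}_{loc}$. We also bound Sobolev norms of $c^{-2}-1$ by sums over the resonances. In particular, the counting function has the maximal order of growth whenever $c$ has no positive Sobolev regularity. The proofs compare the low and high frequency behavior of a regularized Fredholm determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Acoustic waves in a medium of constant density satisfy
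\begin{equation}\label{eq1}
c^{-2}(x)\partial_t^2u(t,x)-\Delta u(t,x)=0,\quad (t,x)\in\R_+\times\R^3 .
\end{equation}
Throughout the paper the wave speed $c$ is a positive measurable function such that
\begin{equation}\label{adm}
a\leq c^{-2}\leq b\ \textrm{ on }\R^3,\qquad c=1\ \textrm{ outside }B_R:=\{x\in\R^3:\ |x|<R\},
\end{equation}
where $0<a\leq1\leq b$ and $R>0$. The operator $L=-c^2\Delta$, with domain $H^2(\R^3)$, is self-adjoint and non-negative on $L^2(\R^3;c^{-2}dx)$. Its resolvent $(L-\lambda^2)^{-1}$, cut off to $B_R$, extends meromorphically from $\im\lambda>0$ to $\C$ (see Lemma \ref{l1}). The poles of the extension are the \emph{resonances} of $c$. We study the following problem.
\begin{center}
{\bf (P)} \emph{Does every non-constant wave speed have a resonance, and does it have infinitely many?}
\end{center}

Resonances describe the frequencies and decay rates of the waves that remain near an inhomogeneity, see \cite{DZ}. The first half of {\bf (P)} is also an inverse problem, since it asks whether resonances distinguish the homogeneous medium from every other one. Actual media are seldom smooth, and they often contain both fast and slow regions. It is therefore natural to pose {\bf (P)} under \eqref{adm} alone.

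Sharp upper bounds on the number of resonances have long been known \cite{Vo,Zw}. Existence is more delicate, because resonances are eigenvalues of a non-self-adjoint problem. For instance, there are nonzero complex potentials on $\R^3$ with no resonances \cite{Ch2}.

For general real perturbations, existence has been proved by two methods. The first is the positivity argument of Lax and Phillips \cite{LP}, see also \cite{Va}. It produces purely imaginary resonances, but it requires a perturbation of one sign. The second uses the coefficients of the heat or wave trace. It gives infinitely many resonances for smooth potentials \cite{Me,SZ1,SZ2} and for smooth metrics on $\R^3$ \cite{ST}. For smooth potentials it also gives lower bounds for the counting function $N(r)$, first in \cite{Ch1} and then in the form $\limsup N(r)/r>0$ in \cite{SB}. The work closest to ours is that of Smith and Zworski \cite{SmZ}. They proved that every nonzero, real, bounded and compactly supported potential in odd dimension $d\geq3$ has a resonance, and that it has infinitely many if it lies in $H^{(d-3)/2}$.

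More is known in special situations. We refer to \cite{CH,Cu} for generic potentials, to \cite{CPV,PV} for a homogeneous strictly convex inclusion, and to \cite{MP} for a recent study of piecewise constant media. We know of no earlier answer to either half of {\bf (P)} for general non-smooth speeds when $c-1$ changes sign.

The obstacle to following \cite{SmZ} is that $c$ enters the principal part of $L$. A bounded potential is a small perturbation at high frequency, so its heat trace can be analyzed term by term in a Duhamel series. For a wave speed, all the terms of that series have the same order.

In this paper we answer the first half of {\bf (P)} for all speeds satisfying \eqref{adm}. We answer the second half, with a linear lower bound, for all speeds except those whose averaged $L^2$ modulus of continuity has exactly the order of a jump across a surface. Among these exceptional speeds we treat the piecewise $C^3$ ones. The second half of {\bf (P)} remains open for the other exceptional speeds, see Remark \ref{r1}. We also prove that the rougher a speed is, the more resonances it has.

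Our method replaces the heat trace by a regularized Fredholm determinant $D$. Since the perturbation carries a factor $\lambda^2$, the function $\log D$ vanishes to fourth order at zero frequency. Hence $D$ equals the canonical product of the resonances, with no exponential factor. If there are few resonances, this fixes the terms of degrees three, two and one of $\log D$ at high frequency, and the term of degree one is non-positive. On the other hand, a convexity argument gives two-sided bounds for $\log D$, minus its cubic term, without any regularity of $c$. The results follow by comparing these two descriptions.

The results are stated in Section \ref{s2}. Section \ref{s3} introduces the determinant and proves Theorem \ref{t1}. Section \ref{s4} contains the high frequency estimates. Theorems \ref{t2} and \ref{t3} are proved in Sections \ref{s5} and \ref{s6}, and the stability estimates in Section \ref{s7}. The Appendix gives a growth bound for the determinant and some estimates for Green kernels.

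\section{Main results}\label{s2}

We write $m=c^{-2}-1$ and denote by $\hat m$ its unitary Fourier transform. We set
$$\norm{m}_{\dot H^s}^2=\int_{\R^3}|\xi|^{2s}|\hat m(\xi)|^2d\xi\in[0,+\infty].$$
For $0\leq s\leq1$, we have $m\in H^s(\R^3)$ if and only if $c-1\in H^s(\R^3)$. The resonances of $c$ are denoted by $\lambda_j$ and are repeated according to their multiplicity, which is defined in Section \ref{s3}. We put $N(r)=\#\{j:\ |\lambda_j|\leq r\}$.

We measure the regularity of $c$ by the function
\begin{equation}\label{om}
\begin{aligned}
\omega(\tau)&=\tau\int_{\R^3}\frac{|\xi|^2}{|\xi|^2+\tau^2}|\hat m(\xi)|^2d\xi\\
&=\frac\tau2\int_{\R^3}\norm{m(\cdot+y/\tau)-m}_{L^2}^2\frac{e^{-|y|}}{4\pi|y|}\,dy,\qquad\tau>0.
\end{aligned}
\end{equation}
The second equality is Plancherel's formula.

\begin{Def}\label{d1}
A speed $c$ is \emph{admissible} if it satisfies \eqref{adm}. An admissible speed is
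\begin{enumerate}
\item \emph{critical} if $0<\liminf_{\tau\to\infty}\omega(\tau)\leq\limsup_{\tau\to\infty}\omega(\tau)<\infty$;
\item \emph{piecewise $C^3$} if there is a compact embedded $C^3$ surface $\Sigma$ without boundary, not necessarily connected, such that the restriction of $c$ to each component of $\R^3\setminus\Sigma$ extends to a $C^3$ function on $\R^3$.
\end{enumerate}
\end{Def}

Thus $c$ is critical when $\norm{c(\cdot+h)-c}_{L^2}^2$ is, on average, comparable to $|h|$ at every small scale.

\subsection{Existence results}

Our first result is a trace formula, which answers the first half of {\bf (P)}.

\begin{Thm}\label{t1}
For every admissible speed $c$,
\begin{equation}\label{t1a}
\sum_j\frac1{\lambda_j^4}=\frac1{8\pi^2}\int_{\R^3}\int_{\R^3}\frac{m(x)m(y)}{|x-y|^2}\,dx\,dy=\frac14\norm{m}_{\dot H^{-1/2}}^2,
\end{equation}
and the series converges absolutely. In particular, $c$ has no resonance if and only if $c=1$ almost everywhere.
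\end{Thm}

The next results concern the second half of {\bf (P)}.

\begin{Thm}\label{t2}
Let $c$ be an admissible speed which is neither constant nor critical. Then $c$ has infinitely many resonances, and
\begin{equation}\label{lin}
\limsup_{r\to\infty}\frac{N(r)}{r}>0.
\end{equation}
\end{Thm}

\begin{cor}\label{c1}
Let $c$ be admissible and non-constant. Then \eqref{lin} holds in each of the following cases:
\begin{enumerate}
\item $c-1\in H^{1/2}(\R^3)$, for instance if $c$ is H\"older continuous with an exponent larger than $1/2$;
\item $c$ is continuous and has bounded variation;
\item $c-1\notin H^s(\R^3)$ for some $s\in(0,1/2)$.
\end{enumerate}
\end{cor}

A speed which jumps across a smooth interface is critical, so Theorem \ref{t2} does not apply to it. The conclusion nevertheless holds.

\begin{Thm}\label{t3}
Let $c$ be admissible, non-constant and piecewise $C^3$. Then \eqref{lin} holds.
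\end{Thm}

Theorem \ref{t3} allows any finite number of smooth inclusions, nested or not, each of them faster or slower than the background. None of these results assumes convexity, a non-trapping condition or smallness of $c-1$. Theorems \ref{t1} and \ref{t2} are counterparts, for the principal coefficient, of the results of \cite{SmZ} for potentials. The bound \eqref{lin} has the same form as the one proved in \cite{SB} for smooth potentials.

\begin{rem}\label{r1}
For a critical speed which is not piecewise $C^3$, we only prove that there is at least one resonance. A typical example is a medium with one fast and one slow inclusion, both with merely Lipschitz boundaries. We do not know whether such a medium can have finitely many resonances. We also do not claim that the rate in \eqref{lin} is optimal.
\end{rem}

\subsection{Stability results}

Formula \eqref{t1a} bounds a weak norm of $m$ by the resonances. The same is true for a range of Sobolev norms.

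\begin{Thm}\label{t4}
Let $c$ be admissible and let $-1/2\leq s<1/2$. There is a constant $C>0$, depending only on $s$, $a$ and $b$, such that
\begin{equation}\label{t4a}
\norm{m}_{\dot H^s}^2\leq C\sum_j|\lambda_j|^{2s-3}.
\end{equation}
If $c$ is not critical, then \eqref{t4a} also holds for $1/2<s<1$.
\end{Thm}

\begin{cor}\label{c2}
Let $c$ be admissible.
\begin{enumerate}
\item If $c$ has no resonance in $\{|\lambda|<r\}$ for some $r\geq2$, then
$$\norm{m}_{\dot H^{-1/2}}^2\leq C\,\frac{\log r}{r},$$
where $C$ depends only on $a$, $b$ and $R$.
\item Let $s_*=\sup\{s\in[0,1]:\ m\in H^s(\R^3)\}$. If $c$ is neither constant nor critical, then
$$3-2s_*\leq\limsup_{r\to\infty}\frac{\log N(r)}{\log r}\leq3.$$
In particular, the order of growth is $3$ for every admissible speed with $s_*=0$.
\item Let $\tilde c$ satisfy \eqref{adm} and have the same resonances as $c$, with multiplicities. Then, for $-1/2\leq s\leq1$,
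$$\norm{\tilde c^{-2}-1}_{\dot H^s}\leq C\norm{m}_{\dot H^s},$$
where $C$ depends only on $s$, $a$ and $b$. The set of all such speeds $\tilde c$ is relatively compact in $L^2(B_R)$.
\end{enumerate}
\end{cor}

The idea that spectral data control the Sobolev regularity of a bounded coefficient comes from \cite{SmZ}, where it is carried out for the heat trace of a potential.

\section{Low frequency representation}\label{s3}

We use the variable $p=-i\lambda$, so that $\im\lambda>0$ corresponds to $\re p>0$. Functions on $B_R$ are extended by zero. For $p\in\C$, let $G(p)$ be the operator with kernel $e^{-p|x-y|}/(4\pi|x-y|)$, and set
$$K(p)=p^2\,m\,G(p):L^2(B_R)\to L^2(B_R).$$
This is an entire family of Hilbert--Schmidt operators. Hence the regularized determinant
$$D(p)=\dett(I+K(p))$$
is an entire function, and it vanishes exactly where $I+K(p)$ is not invertible. We refer to \cite[Chapter 9]{Si1} for the properties of $\dett$. In particular, for a Hilbert--Schmidt operator $A$ of operator norm less than one,
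\begin{equation}\label{ser}
\log\dett(I+A)=\sum_{k\geq2}\frac{(-1)^{k+1}}{k}\tr A^k .
\end{equation}

For $\re p>0$ we set $\mathcal R(p)=(-\Delta+p^2c^{-2})^{-1}$, so that $(L+p^2)^{-1}=\mathcal R(p)c^{-2}$.

\begin{lem}\label{l1}
For $\re p>0$, the operator $I+K(p)$ is invertible and
\begin{equation}\label{l1a}
\norm{(I+K(p))^{-1}}\leq1+\frac{\norm{m}_{L^\infty}}{a}\,\frac{|p|}{\re p}.
\end{equation}
The family $\mathcal R(p):L^2(B_R)\to L^2(B_R)$ extends meromorphically to $\C$, and its poles are the zeros of $D$.
\end{lem}

\begin{proof}
Let $\re p>0$ and $f\in L^2(B_R)$. Then $(-\Delta+p^2c^{-2})G(p)f=(I+K(p))f$, that is,
\begin{equation}\label{l1b}
G(p)f=\mathcal R(p)(I+K(p))f.
\end{equation}
Multiplying by $p^2m$ gives $(I-p^2m\mathcal R(p))(I+K(p))=I$. Since $K(p)$ is compact, $I+K(p)$ is invertible, and on $L^2(B_R)$ we have
\begin{equation}\label{l1c}
(I+K(p))^{-1}=I-p^2m\mathcal R(p),\qquad \mathcal R(p)=G(p)(I+K(p))^{-1}.
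\end{equation}
If $u=\mathcal R(p)f$, then
$$\re\left(\bar p\int_{\R^3} f\bar u\,dx\right)=\re p\int_{\R^3}\left(|\nabla u|^2+|p|^2c^{-2}|u|^2\right)dx.$$
Thus $\norm{\mathcal R(p)}\leq(a|p|\re p)^{-1}$, and \eqref{l1a} follows. By the analytic Fredholm theorem, $(I+K(p))^{-1}$ is meromorphic on $\C$. The two identities \eqref{l1c} show that $\mathcal R(p)$ extends meromorphically with the same poles.
\end{proof}

We list the zeros of $D$, repeated according to their order, as $p=-w_j$. The resonances are $\lambda_j=-iw_j$, and this fixes their multiplicities. By Lemma \ref{l1} and the equality $D(0)=1$,
\begin{equation}\label{half}
w_j\neq0,\qquad\re w_j\geq0 .
\end{equation}

Hadamard factorizations of regularized determinants were used to obtain trace formulas for potentials in \cite{IK}. For a wave speed the factorization has no exponential factor.

\begin{prop}\label{p1}
We have $\sum_j|w_j|^{-q}<\infty$ for every $q>3$, and
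\begin{equation}\label{had}
D(p)=\prod_j\left(1+\frac p{w_j}\right)\exp\left(-\frac p{w_j}+\frac{p^2}{2w_j^2}-\frac{p^3}{3w_j^3}\right),\quad p\in\C.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lA1} of the Appendix, $D$ has order at most $3$. Hadamard's theorem gives the convergence of the series. It also gives \eqref{had} up to a factor $e^{Q(p)}$, where $Q$ is a polynomial of degree at most $3$ with $Q(0)=0$. Near $p=0$, the logarithm of the product in \eqref{had} is
\begin{equation}\label{p1a}
-\frac{p^4}4\sum_jw_j^{-4}+O(|p|^5).
\end{equation}
The Hilbert--Schmidt norm of $K(p)$ is $O(|p|^2)$ near $p=0$. Hence \eqref{ser} gives
\begin{equation}\label{p1b}
\begin{aligned}
\log D(p)&=-\frac12\tr K(p)^2+O(|p|^6)\\
&=-\frac{p^4}{32\pi^2}\int_{\R^3}\int_{\R^3}\frac{m(x)m(y)}{|x-y|^2}\,dx\,dy+O(|p|^5).
\end{aligned}
\end{equation}
Therefore $Q(p)=O(|p|^4)$, which forces $Q\equiv0$.
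\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.}
Since $\lambda_j^4=w_j^4$, the first equality in \eqref{t1a} follows by comparing \eqref{p1a} and \eqref{p1b}. The second holds because convolution with $|x|^{-2}$ is the Fourier multiplier $2\pi^2|\xi|^{-1}$. If there is no resonance, then \eqref{t1a} gives $m=0$. Conversely, $m=0$ gives $D\equiv1$.\qed

\section{High frequency estimates}\label{s4}

We now study $D(\tau)$ for real $\tau>0$. The notation $X\asymp Y$ means that $C^{-1}Y\leq X\leq CY$ with $C$ depending only on $a$ and $b$.

Let $(\gamma_s)_{0\leq s\leq1}$ be the Brownian bridge in $\R^3$ from $0$ to $0$, normalized so that each coordinate of $\gamma_s$ has variance $2s(1-s)$. Its finite dimensional distributions are given by the heat kernel $h_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. We set
$$M_t(x)=\int_0^1m(x+\sqrt t\,\gamma_s)\,ds,\qquad\varphi(v)=e^{-v}-1+v.$$
Note that $a-1\leq M_t(x)\leq b-1$. The next lemma is a form of the Feynman--Kac formula, see \cite{Si2}.

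\begin{lem}\label{l2}
For $\tau>0$ we have $D(\tau)>0$ and
\begin{equation}\label{l2a}
\log D(\tau)=-\int_0^\infty\frac{e^{-\tau^2t}}{(4\pi t)^{3/2}}\int_{\R^3}\E\,\varphi\big(\tau^2tM_t(x)\big)\,dx\,\frac{dt}t.
\end{equation}
Moreover,
\begin{equation}\label{l2b}
\int_{\R^3}\E\,M_t(x)^2dx=\int_{\R^3}|\hat m(\xi)|^2\int_0^1e^{-t|\xi|^2u(1-u)}du\,d\xi.
\end{equation}
\end{lem}

\begin{proof}
Each coordinate of $\gamma_s-\gamma_{s'}$ has variance $2u(1-u)$, where $u=|s-s'|$. By Plancherel's formula, the left side of \eqref{l2b} equals
$$\int_{\R^3}|\hat m(\xi)|^2\int_0^12(1-u)e^{-t|\xi|^2u(1-u)}du\,d\xi.$$
The symmetry $u\mapsto1-u$ gives \eqref{l2b}.

Let $F(z)$ be the right side of \eqref{l2a} with $M_t$ replaced by $zM_t$. Consider the convex open set
$$U=\{z\in\C:\ |z|<2,\ \ 1+v\re z>a/2\ \textrm{ for all }v\in[a-1,b-1]\},$$
which contains $[0,1]$. Since $|\varphi(\zeta)|\leq\frac12|\zeta|^2\max(1,e^{-\re\zeta})$, for $z\in U$ we have
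$$e^{-\tau^2t}|\varphi(z\tau^2tM_t)|\leq2(\tau^2tM_t)^2e^{-a\tau^2t/2}.$$
Together with \eqref{l2b}, this shows that $F$ is holomorphic on $U$. For small $z$, the power series of $\varphi$ can be integrated term by term.

For $k\geq2$ put
$$J(t_1,\ldots,t_k)=\int_{\R^{3k}}\prod_{i=1}^km(x_i)\,h_{t_i}(x_i-x_{i+1})\,dx_1\cdots dx_k,\qquad x_{k+1}=x_1.$$
We order the $k$ times appearing in $(tM_t)^k$ and integrate in $x$ by the semigroup property. This gives
\begin{multline*}
(4\pi t)^{-3/2}\int_{\R^3}\E\,(tM_t(x))^kdx\\
=k!\int_{0<s_1<\cdots<s_k<t}J(s_2-s_1,\ldots,s_k-s_{k-1},t-s_k+s_1)\,ds.
\end{multline*}
When the arguments $t_1,\ldots,t_k$ of $J$ are fixed, $s_1$ runs over an interval of length $t_k$. As $J$ is invariant under cyclic permutations, the resulting factor $t_k$ can be replaced by $t/k$. Since $\int_0^\infty e^{-\tau^2t}h_t(x-y)\,dt$ is the kernel of $G(\tau)$, we obtain
$$\int_0^\infty\frac{e^{-\tau^2t}}{(4\pi t)^{3/2}}\int_{\R^3}\E\,(\tau^2tM_t(x))^kdx\,\frac{dt}t=(k-1)!\,\tr K(\tau)^k.$$
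By \eqref{ser}, $e^{F(z)}=\dett(I+zK(\tau))$ for small $z$, and therefore for all $z\in U$. Taking $z=1$ completes the proof.
\end{proof}

We define
\begin{equation}\label{Psi}
W=\frac1{6\pi}\int_{\R^3}\left((1+m)^{3/2}-1-\frac32m\right)dx,\qquad\Psi(\tau)=\log D(\tau)+W\tau^3.
\end{equation}
By Taylor's formula, $W\asymp\norm{m}_{L^2}^2$. The inequality $\Psi\geq0$ is of Golden--Thompson type, and it follows from Jensen's inequality along each path, as in \cite{Sy}. We need to estimate the defect in this inequality from both sides.

\begin{prop}\label{p2}
For every admissible speed and every $\tau>0$,
\begin{equation}\label{p2a}
\Psi(\tau)\asymp\tau^2\omega(\tau)
\end{equation}
and
\begin{equation}\label{p2b}
-\log D(\tau)\asymp\tau^4\int_{\R^3}\frac{|\hat m(\xi)|^2}{\tau+|\xi|}\,d\xi.
\end{equation}
\end{prop}

\begin{proof}
Set $\Phi_t(v)=e^{-\tau^2t}\varphi(\tau^2tv)$. Then $\Phi_t(0)=\Phi_t'(0)=0$ and $\Phi_t''(v)=\tau^4t^2e^{-\tau^2t(1+v)}$. Hence
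\begin{equation}\label{p2c}
\tau^4t^2e^{-b\tau^2t}\leq\Phi_t''(v)\leq\tau^4t^2e^{-a\tau^2t},\qquad a-1\leq v\leq b-1.
\end{equation}
For $v>-1$ we have
$$\int_0^\infty\frac{\Phi_t(v)}{(4\pi t)^{3/2}}\frac{dt}t=\frac{\tau^3}{6\pi}\left((1+v)^{3/2}-1-\frac32v\right).$$
Indeed, both sides and their first derivatives vanish at $v=0$, and both have second derivative $\tau^3/(8\pi\sqrt{1+v})$. We combine this with \eqref{l2a} and the translation invariance of Lebesgue measure to get
$$\Psi(\tau)=\int_0^\infty\int_{\R^3}\E\left[\int_0^1\Phi_t\big(m(x+\sqrt t\,\gamma_s)\big)ds-\Phi_t\big(M_t(x)\big)\right]\frac{dx\,dt}{(4\pi t)^{3/2}\,t}.$$
Expand $\Phi_t$ about $M_t(x)$. The linear term has zero integral in $s$. By \eqref{p2c}, the bracket lies between the values at $\alpha=b$ and at $\alpha=a$ of
$$\frac12\tau^4t^2e^{-\alpha\tau^2t}\left(\int_0^1m(x+\sqrt t\,\gamma_s)^2ds-M_t(x)^2\right).$$

For $\alpha>0$ and $y_\alpha=|\xi|/(2\sqrt\alpha\,\tau)$, we compute
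\begin{equation}\label{p2d}
\begin{aligned}
&\frac{\tau^4}2\int_0^\infty\frac{t\,e^{-\alpha\tau^2t}}{(4\pi t)^{3/2}}\int_0^1e^{-t|\xi|^2u(1-u)}du\,dt\\
&\qquad=\frac{\tau^3}{16\pi\sqrt\alpha}\int_0^1\frac{du}{\sqrt{1+4y_\alpha^2u(1-u)}}=\frac{\tau^3}{16\pi\sqrt\alpha}\,\frac{\arctan y_\alpha}{y_\alpha}.
\end{aligned}
\end{equation}
In view of \eqref{l2b}, $\Psi(\tau)$ lies between the values at $\alpha=b$ and at $\alpha=a$ of
$$\frac{\tau^3}{16\pi\sqrt\alpha}\int_{\R^3}\left(1-\frac{\arctan y_\alpha}{y_\alpha}\right)|\hat m(\xi)|^2d\xi.$$
This proves \eqref{p2a}, because
$$\frac{y^2}{3(1+y^2)}\leq1-\frac{\arctan y}y=\int_0^1\frac{y^2v^2}{1+y^2v^2}\,dv\leq\frac{y^2}{1+y^2}.$$

To prove \eqref{p2b}, we expand $\Phi_t$ about $0$ in \eqref{l2a}. By \eqref{p2c}, $\Phi_t(M_t)$ lies between the values at $\alpha=b$ and at $\alpha=a$ of $\frac12\tau^4t^2e^{-\alpha\tau^2t}M_t^2$. We conclude by \eqref{l2b}, \eqref{p2d} and the bounds $(1+y)^{-1}\leq y^{-1}\arctan y\leq\pi(1+y)^{-1}$.
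\end{proof}

We record two consequences of \eqref{p2a}. By dominated convergence,
\begin{equation}\label{small}
\Psi(\tau)=o(\tau^3),\quad\tau\to\infty.
\end{equation}
Also, $\tau\omega(\tau)$ is non-decreasing, and it is positive when $m\neq0$. Hence
\begin{equation}\label{pos}
\liminf_{\tau\to\infty}\frac{\Psi(\tau)}\tau>0\quad\textrm{if $c$ is not constant}.
\end{equation}

\section{Proof of Theorem \ref{t2} and Corollary \ref{c1}}\label{s5}

For $\re u\geq0$ we set
\begin{gather*}
\ell_1(u)=\log|1+u|-\re u,\\
\ell_2(u)=\ell_1(u)+\tfrac12\re (u^2),\qquad\ell_3(u)=\ell_2(u)-\tfrac13\re (u^3).
\end{gather*}
In this half-plane $0\leq\log|1+u|\leq|u|$. Together with Taylor's formula, this gives
\begin{equation}\label{ell}
|\ell_k(u)|\leq C\min\left(|u|^{k+1},|u|^k\right),\qquad k=1,2,3.
\end{equation}
By \eqref{half} and \eqref{had},
\begin{equation}\label{sum3}
\log D(\tau)=\sum_j\ell_3(\tau/w_j),\quad\tau>0.
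\end{equation}

\begin{lem}\label{l3}
\emph{(i)} If $\sum_j|w_j|^{-3}<\infty$, then
\begin{equation}\label{l3a}
W=\frac13\sum_j\re (w_j^{-3}),\qquad\Psi(\tau)=\sum_j\ell_2(\tau/w_j).
\end{equation}
\emph{(ii)} If $\sum_j|w_j|^{-2}<\infty$, then $\Psi(\tau)=A\tau^2+H(\tau)$, where
\begin{equation}\label{l3b}
A=\frac12\sum_j\re (w_j^{-2}),\qquad H(\tau)=\sum_j\ell_1(\tau/w_j)=o(\tau^2),\quad\tau\to\infty.
\end{equation}
If, in addition, $c$ is not critical, then $A=0$.
\end{lem}

\begin{proof}
Let $k\in\{1,2\}$ and assume that $\sum_j|w_j|^{-k-1}<\infty$. By \eqref{ell} and dominated convergence, $\sum_j\ell_k(\tau/w_j)=o(\tau^{k+1})$.

In case (i), \eqref{sum3} gives
$$\Psi(\tau)=\Big(W-\frac13\sum_j\re (w_j^{-3})\Big)\tau^3+\sum_j\ell_2(\tau/w_j),$$
and \eqref{small} shows that the coefficient of $\tau^3$ vanishes. In case (ii), the decomposition follows from \eqref{l3a}. It implies that $\Psi(\tau)/\tau^2\to A$. By \eqref{p2a} we have $A\geq0$, and $c$ is critical if $A>0$.
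\end{proof}

The next lemma relies on the sign condition \eqref{half}.

\begin{lem}\label{l4}
Assume that $c$ is not constant and that $N(r)=o(r)$ as $r\to\infty$. Then $\sum_j|w_j|^{-2}<\infty$ and
\begin{equation}\label{l4a}
\lim_{\tau\to\infty}\frac{H(\tau)}\tau=-\beta,\qquad\textrm{where }\ \beta=\sum_j\re (w_j^{-1})\in[0,+\infty].
\end{equation}
If $\beta<\infty$, then $H(\tau)+\beta\tau\to+\infty$ as $\tau\to\infty$.
\end{lem}

\begin{proof}
We have $\sum_j|w_j|^{-2}=2\int_0^\infty N(r)r^{-3}dr<\infty$. Moreover,
$$0\leq\sum_{|w_j|\leq\tau}\log\left|1+\frac\tau{w_j}\right|\leq\sum_{|w_j|\leq\tau}\log\frac{2\tau}{|w_j|}=N(\tau)\log2+\int_0^\tau\frac{N(r)}r\,dr,$$
and, by \eqref{ell},
$$\sum_{|w_j|>\tau}|\ell_1(\tau/w_j)|\leq C\tau^2\int_\tau^\infty\frac{N(r)}{r^3}\,dr.$$
Both right sides are $o(\tau)$. Therefore
$$H(\tau)=-\tau\sum_{|w_j|\leq\tau}\re (w_j^{-1})+o(\tau).$$
The terms of this sum are non-negative, so \eqref{l4a} follows.

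If $\beta<\infty$, then $H(\tau)+\beta\tau=\sum_j\log|1+\tau/w_j|$. Every term is non-negative and tends to $+\infty$, and by Theorem \ref{t1} there is at least one term.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t2}.}
Suppose that \eqref{lin} fails, so that $N(r)=o(r)$. Since $c$ is not critical, Lemmas \ref{l3} and \ref{l4} give $\Psi=H$ and $\Psi(\tau)/\tau\to-\beta\leq0$. This contradicts \eqref{pos}.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c1}.}
It suffices to check in each case that $c$ is not critical.

In case (1), the bound $\tau|\xi|^2/(|\xi|^2+\tau^2)\leq|\xi|/2$ and dominated convergence give $\omega(\tau)\to0$.

In case (2),
$$\norm{m(\cdot+h)-m}_{L^2}^2\leq C|h|\norm{m(\cdot+h)-m}_{L^\infty}.$$
The last factor is bounded and tends to $0$ as $h\to0$. The second formula in \eqref{om} then gives $\omega(\tau)\to0$.

Finally, if $c$ is critical, then $\int_{|\xi|\geq\tau}|\hat m|^2d\xi\leq2\omega(\tau)/\tau=O(1/\tau)$. This implies $m\in H^s(\R^3)$ for all $s<1/2$, which is excluded in case (3).\qed

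\section{Proof of Theorem \ref{t3}}\label{s6}

When $c$ has a jump, $\Psi$ has a positive quadratic term and the preceding argument does not apply. We use instead the last assertion of Lemma \ref{l4}. It plays the role of the constant term of the heat trace in \cite{SZ2}.

\begin{prop}\label{p3}
If $c$ is admissible and piecewise $C^3$, there are $b_1,b_2,b_3\in\R$ such that
$$\log D(\tau)=b_3\tau^3+b_2\tau^2+b_1\tau+O(1),\quad\tau\to\infty.$$
\end{prop}

\begin{proof}
For each component $\Omega$ of $\R^3\setminus\Sigma$, fix an extension $m_\Omega\in C^3(\R^3)$ of $m|_\Omega$. Using a cutoff function and enlarging $[a,b]$, we may assume that $m_\Omega$ has bounded derivatives and that $a\leq1+m_\Omega\leq b$.

We use the notation of Section \ref{sA2}. Thus $g_\nu$ is the kernel of $(-\Delta+\nu)^{-1}$, and
$$Y(y)=\frac{e^{-\sqrt a|y|}}{4\pi|y|},\qquad Z(y)=\frac{e^{-\kappa|y|}}{|y|},\qquad\kappa=\frac{\sqrt a}2 .$$
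We put $\rho(\nu)=(g_\nu-g_1)(0,0)$. By Lemma \ref{lA2}(i),
\begin{equation}\label{p3a}
\rho(\nu)-\rho(\mu)=-\int_{\R^3}g_\nu(0,y)(\nu-\mu)(y)g_\mu(0,y)\,dy.
\end{equation}
We write $h=1/\tau\in(0,1]$. All the estimates below are uniform in the variables $z$, $x$, $\sigma$ and $s$.

\medskip
\emph{Step 1: a local formula.}
For $z\in[0,1]$ and $x\in\R^3$, let $\nu(y)=1+zm(x+hy)$. We claim that
\begin{equation}\label{p3b}
\log D(\tau)=h^{-3}\int_0^1\int_{\R^3}m(x)\rho(\nu)\,dx\,dz.
\end{equation}
Let $\mathcal R_z=(-\Delta+\tau^2(1+zm))^{-1}$ and $K=K(\tau)$. Applying Lemma \ref{l1} and \eqref{l1b} to the speed $(1+zm)^{-1/2}$, we find that $I+zK$ is invertible and $K(I+zK)^{-1}=\tau^2m\mathcal R_z$. Hence
$$\frac d{dz}\log\dett(I+zK)=-z\tr\left(K^2(I+zK)^{-1}\right)=-z\tau^4\tr\left(m\mathcal R_z\,mG(\tau)\right).$$
At the point $(x,x+hy)$, the kernels of $\mathcal R_z$ and $G(\tau)$ equal $h^{-1}g_\nu(0,y)$ and $h^{-1}g_1(0,y)$. By \eqref{p3a} with $\mu=1$, the last expression is $h^{-3}\int m(x)\rho(\nu)\,dx$. This proves \eqref{p3b}.

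\medskip
\emph{Step 2: the volume terms.}
For $x$ in a component $\Omega$, let $\mu(y)=1+zm_\Omega(x+hy)$. We have
$$\rho(\mu)=-\int_{\R^3} g_\mu(0,y)(\mu(y)-1)g_1(0,y)\,dy.$$
By Lemma \ref{lA2}(iii), this is a $C^3$ function of $h\in[0,1]$ with uniformly bounded derivatives. By Taylor's formula,
$$h^{-3}\int_0^1\int_{\R^3}m(x)\rho(\mu)\,dx\,dz$$
is a polynomial in $\tau$ of degree at most three, up to $O(1)$. It remains to prove the same for
$$\mathcal E(\tau)=h^{-3}\int_0^1\int_{\R^3}m(x)\left(\rho(\nu)-\rho(\mu)\right)dx\,dz.$$

\medskip
\emph{Step 3: coordinates near the interface.}
Let $\mathbf n$ be a continuous unit normal to $\Sigma$. Choose $\delta>0$ with the following two properties. First, $(\sigma,t)\mapsto\sigma+t\mathbf n(\sigma)$ is a diffeomorphism from $\Sigma\times(-\delta,\delta)$ onto $\{\operatorname{dist}(\cdot,\Sigma)<\delta\}$. Second, for $\sigma\in\Sigma$, in orthonormal coordinates $(X',X_3)$ centered at $\sigma$ with $e_3=\mathbf n(\sigma)$, the part of $\Sigma$ in the cylinder $\mathcal C_\sigma=\{|X'|<2\delta,\ |X_3|<2\delta\}$ is a graph $X_3=f(X')$ with
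$$|f(X')|\leq\tfrac12|X'|,\qquad|f(X')-Q(X')|\leq C|X'|^3.$$
Here $Q$ is a quadratic form, bounded uniformly in $\sigma$.

If $\operatorname{dist}(x,\Sigma)\geq\delta$, then $\nu(y)=\mu(y)$ for $|y|<\delta/h$. By \eqref{p3a}, these points give an exponentially small contribution to $\mathcal E(\tau)$.

For the other points we write $x=\sigma+hs\,\mathbf n(\sigma)$ with $|s|<\delta/h$. Let $m_\pm$ be the extension $m_\Omega$ associated with the side of $\Sigma$ into which $\pm\mathbf n(\sigma)$ points. Expanding $m_\pm$ and the Jacobian, we get
\begin{equation}\label{p3c}
m(x)\,dx=h\left(j_0(\sigma,s)+hj_1(\sigma,s)+O(h^2s^2)\right)d\sigma\,ds,
\end{equation}
where $j_0$ and $j_1$ do not depend on $h$, $|j_0|\leq C$ and $|j_1|\leq C|s|$.

We use the above coordinates and put $\eta=y+se_3$, so that $x+hy=\sigma+h\eta$. We compare $\nu$ and $\mu$ with the function
$$\nu^\flat(y)=1+zm_\pm(\sigma+h\eta)\quad\textrm{for }\pm\eta_3>0,$$
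which has a flat interface.

\medskip
\emph{Step 4: the flat interface.}
Fix $z$, $\sigma$ and $s\neq0$. As functions of $h\in[0,1]$, both $\nu^\flat$ and $\mu$ satisfy the assumption of Lemma \ref{lA2}(iii) with $l=1+|s|$. They coincide for $|y|<|s|$. By \eqref{p3a}, the function $\rho(\nu^\flat)-\rho(\mu)$ and its first two derivatives in $h$ are bounded by
$$C\int_{|y|\geq|s|}(1+|y|)^2Z(y)^2dy\leq Ce^{-\kappa|s|}.$$
Thus
\begin{equation}\label{p3d}
\rho(\nu^\flat)-\rho(\mu)=A_0+hA_1+O\big(h^2e^{-\kappa|s|}\big),
\end{equation}
where $A_0$ and $A_1$ depend only on $(z,\sigma,s)$ and are $O(e^{-\kappa|s|})$.

\medskip
\emph{Step 5: the curvature.}
Put $\theta=\nu-\nu^\flat$. Applying Lemma \ref{lA2}(i) once more in \eqref{p3a}, we obtain
\begin{equation}\label{p3e}
\begin{aligned}
\rho(\nu)-\rho(\nu^\flat)={}&-\int_{\R^3}g_{\nu^\flat}(0,y)^2\theta(y)\,dy\\
&+O\left(\int_{\R^3}\int_{\R^3}Y(y)|\theta(y)|\,Y(y-\tilde y)\,|\theta(\tilde y)|Y(\tilde y)\,dy\,d\tilde y\right).
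\end{aligned}
\end{equation}
If $\sigma+h\eta\notin\mathcal C_\sigma$, then $|y|\geq\delta/h$. Such points contribute $O(e^{-\kappa\delta/h})$ to both integrals.

Let $f_h(\eta')=h^{-1}f(h\eta')$. At the remaining points, $\theta$ vanishes outside the layer
$$\Lambda=\{\eta:\ |\eta'|<2\delta/h,\ \ \eta_3\textrm{ lies between }0\textrm{ and }f_h(\eta')\}.$$
On $\Lambda$ it equals $-\operatorname{sgn}(\eta_3)V(\eta)$, where $V(\eta)=z(m_+-m_-)(\sigma+h\eta)$. With $r=(|\eta'|^2+s^2)^{1/2}$, on $\Lambda$ we have
\begin{equation}\label{p3f}
|y|\geq\frac r2,\qquad|\eta|\leq2r,\qquad|f_h|\leq Chr^2,\qquad|f_h-hQ|\leq Ch^2r^3.
\end{equation}
Since $Y(y-\tilde y)\leq|\eta'-\tilde\eta'|^{-1}$, the part of the double integral in \eqref{p3e} over $\Lambda\times\Lambda$ is at most
$$Ch^2\int_{\R^2}\int_{\R^2}\frac{re^{-\kappa r}\,\tilde re^{-\kappa\tilde r}}{|\eta'-\tilde\eta'|}\,d\eta'\,d\tilde\eta'\leq Ch^2e^{-\kappa|s|/2}.$$

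The part of the first term in \eqref{p3e} over $\Lambda$ is
\begin{equation}\label{p3g}
\int_{|\eta'|<2\delta/h}\int_0^{f_h(\eta')}V(\eta)\,g_{\nu^\flat}(0,\eta-se_3)^2\,d\eta_3\,d\eta'.
\end{equation}
Let $\nu^0$ be the value of $\nu^\flat$ at $h=0$, and set $\psi(\eta)=V(0)g_{\nu^0}(0,\eta-se_3)^2$. This function does not depend on $h$. By Lemma \ref{lA2} and \eqref{p3f}, on $\Lambda$ we have
\begin{gather*}
|\psi(\eta',0)|\leq Cr^{-2}e^{-\kappa r},\qquad|\psi(\eta)-\psi(\eta',0)|\leq Chr^{-1}e^{-\kappa r},\\
\left|V(\eta)g_{\nu^\flat}(0,\eta-se_3)^2-\psi(\eta)\right|\leq Ch(1+r)r^{-2}e^{-\kappa r}.
\end{gather*}
Hence the inner integral in \eqref{p3g} equals
$$hQ(\eta')\psi(\eta',0)+O\left(h^2(1+r)e^{-\kappa r}\right).$$
Integrating in $\eta'$, we conclude that
\begin{equation}\label{p3h}
\rho(\nu)-\rho(\nu^\flat)=hA_2+O\big(h^2e^{-\kappa|s|/2}\big)+O\big(e^{-\kappa\delta/h}\big),
\end{equation}
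where $A_2=\int_{\R^2}Q(\eta')\psi(\eta',0)\,d\eta'$ depends only on $(z,\sigma,s)$ and is $O(e^{-\kappa|s|/2})$.

\medskip
Finally, we insert \eqref{p3c}, \eqref{p3d} and \eqref{p3h} into $\mathcal E(\tau)$. The integrals of the main terms can be extended from $|s|<\delta/h$ to $\R$ with an exponentially small error. We obtain
$$\mathcal E(\tau)=\int_0^1\int_\Sigma\int_\R\Big(\tau^2j_0A_0+\tau\big(j_1A_0+j_0(A_1+A_2)\big)\Big)\,ds\,d\sigma\,dz+O(1),$$
which completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t3}.}
By Proposition \ref{p3} and \eqref{small}, we have $\Psi(\tau)=b_2\tau^2+b_1\tau+O(1)$. Suppose that $N(r)=o(r)$. Then Lemma \ref{l3}(ii) gives $A=b_2$ and $H(\tau)=b_1\tau+O(1)$. By \eqref{l4a}, $\beta=-b_1$ is finite. Hence $H(\tau)+\beta\tau$ is bounded as $\tau\to\infty$, which contradicts the last assertion of Lemma \ref{l4}.\qed

\section{Stability estimates}\label{s7}

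In this section, the constants implicit in $\asymp$ may also depend on $s$. We multiply \eqref{p2b} and \eqref{p2a} by $\tau^{2s-4}$ and integrate. Tonelli's theorem and the substitution $\tau=|\xi|v$ give
\begin{align}
\norm{m}_{\dot H^s}^2&\asymp\int_0^\infty|\log D(\tau)|\,\tau^{2s-4}d\tau,&&-\tfrac12<s<0,\label{n1}\\
\norm{m}_{\dot H^s}^2&\asymp\int_0^\infty\Psi(\tau)\,\tau^{2s-4}d\tau,&&0<s<1.\label{n2}
\end{align}
Indeed, $\int_0^\infty v^{2s}(1+v)^{-1}dv$ is finite in the first range and $\int_0^\infty v^{2s-1}(1+v^2)^{-1}dv$ is finite in the second. We also have
\begin{equation}\label{n3}
\norm{m}_{L^2}^2\asymp W,\qquad\norm{m}_{\dot H^1}^2\asymp\sup_{\tau>0}\frac{\Psi(\tau)}\tau,
\end{equation}
the second relation by monotone convergence.

\medskip
\noindent\textbf{Proof of Theorem \ref{t4}.}
Put $q=3-2s$. We may assume that $\sum_j|w_j|^{-q}<\infty$. The case $s=-1/2$ follows from \eqref{t1a}. The case $s=0$ follows from \eqref{l3a} and \eqref{n3}.

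In the other cases we have $k<q<k+1$ for some $k\in\{1,2,3\}$, and \eqref{ell} gives
\begin{equation}\label{n4}
\int_0^\infty\sum_j|\ell_k(\tau/w_j)|\,\tau^{-q-1}d\tau\leq C\sum_j|w_j|^{-q}.
\end{equation}
Note that $-q-1=2s-4$. If $-1/2<s<0$, then $k=3$, and \eqref{t4a} follows from \eqref{sum3}, \eqref{n1} and \eqref{n4}. If $0<s<1/2$, then $k=2$, and we use \eqref{l3a}, \eqref{n2} and \eqref{n4}. If $1/2<s<1$ and $c$ is not critical, then $k=1$ and Lemma \ref{l3}(ii) gives $\Psi=H$. We conclude again by \eqref{n2} and \eqref{n4}.\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{c2}.}
(1) By \eqref{t1a} and Lemma \ref{lA1},
$$\norm{m}_{\dot H^{-1/2}}^2\leq4\sum_j|\lambda_j|^{-4}=16\int_r^\infty\frac{N(t)}{t^5}\,dt\leq C\,\frac{\log r}r.$$

(2) The upper bound follows from Lemma \ref{lA1}. If $s_*=1$, the lower bound follows from Theorem \ref{t2}. Otherwise, take $s\in(s_*,1)$ with $s\neq1/2$. Then $\norm{m}_{\dot H^s}=\infty$, so \eqref{t4a} gives $\sum_j|\lambda_j|^{2s-3}=\infty$. Thus $N$ has order at least $3-2s$, and we let $s\to s_*$. If $s_*=0$, then $c$ is not critical, as shown in the proof of Corollary \ref{c1}.

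(3) By \eqref{had}, the speeds $c$ and $\tilde c$ have the same determinant $D$. By \eqref{small}, they then have the same $W$ and the same $\Psi$. The norm estimate follows from \eqref{t1a} and \eqref{n1}--\eqref{n3}. By \eqref{p2a}, the function $\tilde m=\tilde c^{-2}-1$ satisfies
$$\int_{|\xi|\geq\tau}|\widehat{\tilde m}(\xi)|^2d\xi\leq C\,\frac{\Psi(\tau)}{\tau^3}.$$
The right side does not depend on $\tilde c$ and tends to $0$ as $\tau\to\infty$. By the Kolmogorov--Riesz theorem, the functions $\tilde m$ form a relatively compact subset of $L^2(B_R)$. The same is true of the speeds $\tilde c$, since $v\mapsto(1+v)^{-1/2}$ is Lipschitz on $[a-1,b-1]$.\qed

\section{Appendix}

\subsection{Growth of the determinant}

The following bound is obtained by the usual singular value argument, see \cite{DZ,Zw}. The sharp estimate $N(r)=O(r^3)$ is not needed in this paper.

\begin{lem}\label{lA1}
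There is a constant $C>0$, depending only on $a$, $b$ and $R$, such that
$$\log\max_{|p|=r}|D(p)|\leq Cr^3\log r,\qquad N(r)\leq Cr^3\log r,\qquad r\geq2.$$
\end{lem}

\begin{proof}
Let $p=re^{i\vartheta}$ with $r\geq2$ and $|\vartheta|<\pi/2$. We have
\begin{equation}\label{A1a}
\log|D(p)|\leq\frac12\norm{K(p)}_{HS}^2\leq Cr^4\int_0^{2R}e^{-2t\re p}dt\leq\frac{Cr^4}{1+r\cos\vartheta}.
\end{equation}

To estimate $D(-p)$, write $K(-p)=K(p)+T(p)$. If $d\zeta$ is the normalized measure on $\mathbb S^2$, the kernel of $T(p)$ is
$$p^2m(x)\frac{\sinh(p|x-y|)}{2\pi|x-y|}=\frac{p^3}{2\pi}m(x)\int_{\mathbb S^2}e^{p\,\zeta\cdot x}e^{-p\,\zeta\cdot y}d\zeta.$$
Thus $T(p)$ is a product of two Hilbert--Schmidt operators, and $\tr T(p)=\frac{p^3}{2\pi}\int m\,dx$.

Replace $e^{p\,\zeta\cdot x}$ by its Taylor polynomial of degree $k$. Polynomials of degree at most $k$ span a space of dimension $(k+1)^2$ on $\mathbb S^2$, so the resulting operator has rank at most $(k+1)^2$. Its distance to $T(p)$ in operator norm is at most
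$$Cr^3e^{rR}\sum_{i>k}\frac{(rR)^i}{i!}\leq e^{Cr}e^{-k}.$$
Hence the singular values of $T(p)$ satisfy $s_j(T(p))\leq e^{Cr}e^{-\sqrt j}$.

We now use the identity
$$D(-p)=D(p)\,\det\left(I+(I+K(p))^{-1}T(p)\right)e^{-\tr T(p)}.$$
It is clear when $K(p)$ is replaced by a trace class operator, and it follows in general by continuity. We have
$$\sum_{j\geq1}\log\big(1+Xe^{-\sqrt j}\big)\leq C(1+\log X)^3,\quad X\geq1.$$
Weyl's inequality and \eqref{l1a} therefore give
\begin{equation}\label{A1b}
\log|D(-p)|\leq\log|D(p)|+C\left(r+\log\frac1{\cos\vartheta}\right)^3.
\end{equation}
Integrating \eqref{A1a} and \eqref{A1b} in $\vartheta$, we find
$$\mathfrak m(r):=\frac1{2\pi}\int_0^{2\pi}\log^+|D(re^{i\vartheta})|\,d\vartheta\leq Cr^3\log r.$$
Since $\log^+|D|$ is subharmonic, $\log\max_{|p|=r}|D(p)|\leq3\mathfrak m(2r)$. Since $D(0)=1$, Jensen's formula gives $N(r)\leq\mathfrak m(er)$.
\end{proof}

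\subsection{Green kernels}\label{sA2}

Let $\mathcal N$ be the set of measurable functions $\nu$ on $\R^3$ with $a\leq\nu\leq b$. As in Section \ref{s6}, we put $Y(y)=e^{-\sqrt a|y|}/(4\pi|y|)$, $Z(y)=e^{-\kappa|y|}/|y|$ and $\kappa=\sqrt a/2$.

\begin{lem}\label{lA2}
\emph{(i)} For $\nu\in\mathcal N$, the operator $(-\Delta+\nu)^{-1}$ has a symmetric kernel $g_\nu$, continuous off the diagonal, with $0\leq g_\nu(x,y)\leq Y(x-y)$. For $\nu,\mu\in\mathcal N$, the difference $g_\nu-g_\mu$ extends continuously to $\R^3\times\R^3$, and for all $x,y$,
\begin{equation}\label{A2a}
(g_\nu-g_\mu)(x,y)=-\int_{\R^3}g_\nu(x,v)(\nu-\mu)(v)g_\mu(v,y)\,dv.
\end{equation}

\noindent\emph{(ii)} We have $|\nabla_yg_\nu(0,y)|\leq CZ(y)/|y|$, where $C$ depends only on $a$ and $b$.

\noindent\emph{(iii)} Let $\nu_h\in\mathcal N$, $0\leq h\leq1$. Assume that $h\mapsto\nu_h(y)$ is $C^3$ for almost every $y$, and that for some $l\geq1$,
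$$|\partial_h^j\nu_h(y)|\leq C_0(l+|y|)^j,\qquad j=1,2,3.$$
Then $h\mapsto g_{\nu_h}(0,y)$ is $C^3$ for $y\neq0$, and
$$|\partial_h^jg_{\nu_h}(0,y)|\leq Cl^jZ(y),\qquad j=0,1,2,3,$$
where $C$ depends only on $a$ and $C_0$.
\end{lem}

\begin{proof}
(i) With $G_b=(-\Delta+b)^{-1}$, we have the norm convergent series
$$(-\Delta+\nu)^{-1}=\sum_{k\geq0}G_b\left((b-\nu)G_b\right)^k.$$
The kernels of its terms are symmetric and non-negative. They are bounded by the corresponding kernels for $\nu=a$, whose sum is $Y(x-y)$. The map $x\mapsto g_b(x,\cdot)$ is continuous with values in $L^2(\R^3)$. Hence the terms with $k\geq1$ have continuous kernels, bounded by $C(1-a/b)^{k-1}$, and $x\mapsto g_\nu(x,\cdot)$ is also continuous with values in $L^2(\R^3)$. Formula \eqref{A2a} is the resolvent identity. It holds everywhere because both sides are continuous.

(ii) Away from the origin, $g=g_\nu(0,\cdot)$ satisfies $|\Delta g|\leq bg$. Apply the interior gradient estimate for Poisson's equation in the ball of center $y$ and radius $\min(1,|y|/2)$. This gives
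$$|\nabla g(y)|\leq C(1+|y|^{-1})Y(y)\leq CZ(y)/|y|.$$

(iii) The case $j=0$ follows from (i). For $j\geq1$, we differentiate repeatedly by means of \eqref{A2a}. Then $\partial_h^jg_{\nu_h}(0,y)$ is a finite linear combination of integrals
$$\int_{\R^{3k}}g_{\nu_h}(0,y_1)\,\partial_h^{j_1}\nu_h(y_1)\,g_{\nu_h}(y_1,y_2)\cdots\partial_h^{j_k}\nu_h(y_k)\,g_{\nu_h}(y_k,y)\,dy_1\cdots dy_k,$$
with $j_i\geq1$ and $j_1+\cdots+j_k=j$. Let $P$ be the length of the polygonal path $0,y_1,\ldots,y_k,y$. Then $|y_i|\leq P$ and $|y|\leq P$, so
$$(l+P)^je^{-\sqrt aP}\leq Cl^je^{-\kappa|y|}e^{-\kappa P/2}.$$
The integral is thus bounded by $Cl^je^{-\kappa|y|}$ times a convolution of $k+1$ copies of $e^{-\kappa|\cdot|/2}/|\cdot|$. Such a convolution is bounded and decays exponentially, so it is $O(1/|y|)$. These bounds do not depend on $h$. By dominated convergence, they also justify the differentiation and give the continuity of the derivatives.
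\end{proof}

\end{document}
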